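\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator\supp{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={(\roman*)},noitemsep,topsep=2pt}

\begin{document}
\title{Opinions at Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays an agent to learn about a state and report what he finds. Whitmeyer and Zhang show that the learning she requests determines every difference between transfers within a state, which leaves her one number to choose per state. We prove this with one identity and one deviation. The proof uses no concavification, separating hyperplane, multiplier theorem, or revelation principle, and it never differentiates through Bayes' rule. The same few lines deliver the interim participation constraint and the correct form of the theorem at boundary posteriors.
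\end{abstract}
\noindent\textbf{\textit{Keywords:}} Moral hazard, Information acquisition, Rational inattention, Scoring rules\\
\textbf{\textit{JEL Classifications:}} D82; D83; D86

\newpage

\section{Introduction}

An advisor can let his client down in three ways: he can do the wrong research, misstate what it showed, or quit once he has seen the results. \cite{wz}, henceforth WZ, ask which contracts rule out all three when learning is flexible and payments can depend on the report and the realized state. The answer rests on their Theorem 4.3. It says that incentive compatibility fixes the differences between the transfers paid in each state, so that with $n$ states the principal faces a problem in $n$ variables.

We give a short proof of this theorem from first principles. The agent's cost function generates a scoring rule, which pays each report according to the tangent to the cost at that report. Subtract this score from the contract, and center what is left in each state. The agent's payoff from \emph{any} strategy is then
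\[\text{a constant}\;+\;\text{the expected residual}\;-\;\text{the expected gap between cost and tangent.}\]
The gap is nonnegative and is zero when he does as he is told. So if no residual is positive, he obeys. The gap also vanishes to first order. So if some residual is positive, he profits by occasionally overwriting his signal with the message that earns it. That is the whole argument. Overwriting the signal with an instruction to quit gives the participation constraint.

After discussing earlier proofs, we set up the model in Section \ref{model} and the principal's problem in Section \ref{principal}. Section \ref{prelim} records the one fact from calculus that we need. Section \ref{main} states the theorem and reads off optimal contracts, and Section \ref{discus} treats infinite supports. Proofs are in Appendix \ref{proofs}; that of the theorem is Section \ref{mainproof}.

\subsection{Related Literature}

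The characterization is not ours. Besides WZ, \cite{sharma} describe all the menus that implement a given signal, and \cite{xia} describes the implementing contracts when only a noisy observation of the state is contractible. Our contribution is the proof, which should be compared with three earlier arguments.

The first is WZ's. They take from \cite{cdl} that optimal posteriors lie on a hyperplane supporting the concavified value function, and then equate the tangent planes at those posteriors. The existence of the hyperplane is the substantive step. We write down its coefficients as averages of transfers net of scores, so there is no existence question.

The second is convex programming over state-dependent choice probabilities, as in \citet[proof of Proposition 3]{clark}, \citet[Online Appendix B]{denti}, and \cite{lr}. One reduces strategies to action recommendations, shows or assumes that the induced cost of choice probabilities is convex and smooth, and applies a multiplier condition. Given those preliminaries the last step is very short, and the method reaches costs that are not posterior separable, which ours does not. In WZ's model, however, the preliminaries must be supplied and the induced cost differentiated, and the unused exit option is a corner of the program. Our identity applies to all strategies as they stand, so none of these steps arises.

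The third, and the closest, is the intuition WZ offer after their theorem: moving a little probability between two messages in one state should bring no marginal gain. Our deviation is also a first-order variation, and we claim no credit for that idea. Carried out directly, their variation requires the marginal cost of an experiment to be computed through Bayes' rule, and it gives only a necessary condition and says nothing about exit. Once the score has been subtracted, there is no marginal cost to compute, and the same identity gives sufficiency and handles exit.

The ingredients are classical. Tangent scores, and the fact that their regret is the gap between a convex function and its tangent, go back to \cite{mccarthy} and \cite{savage}; see also \cite{gr}. WZ use these scores, and the nonnegativity of the gap, to construct an implementing contract (their Lemma 4.1). Overwriting with small probability is the contamination device familiar from \cite{huber}. Finally, \cite{muller} obtain first-best implementation under an \emph{ex ante} participation constraint.

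\section{The Model}\label{model}

The model is that of WZ. The state $\theta\in\{1,\dots,n\}$ is drawn from a full-support prior $\mu$. Beliefs are vectors $x=(x^1,\dots,x^n)$ in the simplex $\Delta$, whose vertices are $e_1,\dots,e_n$. The agent (he) may run any experiment. Equivalently, he may choose any distribution $G$ over posteriors with mean $\mu$ \citep{kg}, at cost
\[C(G)=\kappa\int c\,dG .\]
Here $\kappa>0$, and $c\colon\Delta\to\R$ is convex, continuously differentiable on the interior of $\Delta$, and zero at $\mu$.\footnote{WZ also ask that $c$ be nonnegative, strictly convex, and twice continuously differentiable. We do not need this.}

The principal (she) has a \emph{target} $F$ with mean $\mu$, which puts probability $p_i>0$ on each of the distinct posteriors $x_1,\dots,x_s$. We do not require $s\le n$ or affine independence. If some $x_i$ lies on the boundary of $\Delta$, we assume that $c$ is differentiable there too, relative to $\Delta$.\footnote{WZ's proof likewise uses the derivatives of $c$ at every target posterior.}

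A \emph{contract} $t$ offers the messages $1,\dots,s$ and pays $t_i^k\in\R$ utils for message $i$ in state $k$. This costs the principal $v^{-1}(t_i^k)$, where the agent's utility for money, $v$, is strictly increasing with $v(0)=0$.\footnote{We treat every utility level as payable. If the range of $v$ is smaller than $\R$, then for interior targets one adds to \eqref{program} the constraint that each transfer lie in that range.} Under \emph{limited liability}, all transfers must be nonnegative. After learning, the agent may instead exit, which we write as a message $\varnothing$ that pays $t_\varnothing^k=v_0\ge0$ in every state. Refusing the contract is worth the same as learning nothing and exiting.

\section{The Principal's Problem}\label{principal}

\subsection{The Contracting Problem}

A strategy for the agent is an experiment together with a possibly random reporting rule. It induces a joint law of the state $\theta$, his posterior $x$, and his message $m$, under which $\E[x]=\mu$ and $\Pr(\theta=k\mid x,m)=x^k$. His payoff is
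\[U=\E\left[t_m\cdot x-\kappa c(x)\right].\]
The agent is \emph{obedient} if he chooses $F$ and sends $i$ at $x_i$. A contract is \emph{incentive compatible} if obedience is optimal among strategies that never exit. It \emph{implements} $F$ if obedience is optimal among all strategies and limited liability, when imposed, holds. The principal minimizes
\[\sum_{i,k}p_i\,x_i^k\,v^{-1}(t_i^k)\]
over the contracts that implement $F$. The \emph{relative incentives} are $\Omega^k(i,j)=t_i^k-t_j^k$.

\subsection{An Example}\label{example}

WZ's theorem has to be read as a statement about interior posteriors, to which their existence results are also confined. Let $n=2$, $\mu=(\frac12,\frac12)$, and $\kappa c(x)=(x^1-\frac12)^2$. Let the target be full revelation, and pay $b$ for naming the state correctly and $0$ otherwise. At a posterior with $|x^1-\frac12|=d$, the better report yields $b(\frac12+d)-d^2$. For every $b\ge1$ this is increasing in $d\in[0,\frac12]$, so the contract is incentive compatible. Hence $\Omega^1(1,2)=b$ is not determined. We will see that the only slack is in transfers that are never paid, and that the reduction to $n$ variables survives.

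\section{Preliminary Results}\label{prelim}

At a belief $y$ where $c$ is differentiable, define the \emph{score} $S(y)\in\R^n$ and the \emph{gap} $D(\cdot,y)$ by
\[S^k(y)=\kappa\left[c(y)+\nabla c(y)\cdot(e_k-y)\right],\qquad D(x,y)=\kappa c(x)-S(y)\cdot x .\]
Thus $x\mapsto S(y)\cdot x$ is the tangent to $\kappa c$ at $y$. By the definition of the derivative,
\begin{equation}\label{flat}
D(y,y)=0\qquad\text{and}\qquad D(x,y)=o(\|x-y\|)\ \text{ as } x\to y .
\end{equation}
A convex function lies above its tangents, so\footnote{For $0<\alpha\le1$, convexity gives $D(x,y)\ge D(y+\alpha(x-y),y)/\alpha$. By \eqref{flat}, the right side tends to zero with $\alpha$.}
\begin{equation}\label{above}
D(x,y)\ge0\quad\text{for all }x\in\Delta .
\end{equation}
We write $S_i=S(x_i)$ and $D_i(x)=D(x,x_i)$.

\section{Main Results}\label{main}

\subsection{Relative Incentives}

\begin{theorem}\label{thm}
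\begin{enumerate}
\item A contract $t$ is incentive compatible if and only if, for some $\lambda\in\R^n$,
\begin{equation}\label{IC}\tag{$IC$}
t_i^k\le S_i^k+\lambda^k\quad\text{for all }i,k,\quad\text{with equality whenever }x_i^k>0 .
\end{equation}
In particular, for interior target posteriors, incentive compatibility determines all the relative incentives:
\[\Omega^k(i,j)=S_i^k-S_j^k\quad\text{for all }i,j,k .\]
\item Given \eqref{IC}, obedience is optimal among all strategies if and only if
\begin{equation}\label{IR}\tag{$IR$}
\lambda\cdot x\ge v_0-\kappa c(x)\quad\text{for all }x\in\Delta .
\end{equation}
\item The principal loses nothing by using contracts of the form $t_i=S_i+\lambda$, and her problem reduces to
\begin{equation}\label{program}\tag{$P$}
\inf_{\lambda\in\R^n}\ \sum_{i,k}p_i\,x_i^k\,v^{-1}\left(S_i^k+\lambda^k\right)
\end{equation}
subject to \eqref{IR} and, under limited liability, $\lambda^k\ge-\min_iS_i^k$ for all $k$. Equivalently, she may fix any benchmark message $j(k)$ for each state $k$ and choose the $n$ transfers $t_{j(k)}^k$.
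\end{enumerate}
\end{theorem}

Parts (i) and (iii) contain the two assertions of WZ's Theorem 4.3. To see the economics, suppose the contract is exactly the score. An agent who reports his posterior is then reimbursed, in expectation, for precisely what it cost him to reach it, whatever probabilities he puts on the target posteriors. A slight change in those posteriors costs him nothing to first order. Any bonus on top of the score that favors one message in some state can therefore be harvested almost for free. The only bonus that leaves him obedient is one that, on path, depends on the state alone.

For the entropy cost $c(x)=\sum_kx^k\log(x^k/\mu^k)$, the score is $S_i^k=\kappa\log(x_i^k/\mu^k)$. The theorem then gives $\Omega^k(i,j)=\kappa\log(x_i^k/x_j^k)$, the likelihood-ratio condition of \cite{cd}.

\begin{remark}
WZ express incentive compatibility geometrically: some affine $f$ lies above $W(x)=\max_i t_i\cdot x-\kappa c(x)$ and equals $t_i\cdot x_i-\kappa c(x_i)$ at each $x_i$. This is equivalent to our definition. Given such an $f$, no strategy without exit earns more than $\E[f(x)]=f(\mu)$, and obedience earns exactly that. Conversely, under \eqref{IC} we have $t_i\cdot x-\kappa c(x)\le\lambda\cdot x-D_i(x)$, with equality at $x_i$, so $f(x)=\lambda\cdot x$ works. If $c$ is strictly convex, this $f$ meets $W$ only at the target posteriors.
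\end{remark}

\subsection{Optimal Contracts}

WZ's results on first-best implementation and on limited liability now take a few lines. When the agent is risk neutral, so that $v$ is the identity, the first-best cost of $F$ is $C(F)+v_0$.

\begin{proposition}\label{first}
Let the agent be risk neutral. Without limited liability, the contract
\[t_i^k=v_0+S_i^k-S^k(\mu)\]
implements $F$ at the first-best cost. With limited liability, the first-best cost is attainable if and only if all of these transfers are nonnegative.
\end{proposition}

This is WZ's Proposition 5.2 together with the $n$-state form of their Proposition 6.3. The next result is their Proposition 6.2.

\begin{proposition}\label{ll}
With limited liability and $v_0=0$, the contract $t_i^k=S_i^k-\min_jS_j^k$ is optimal, whatever the agent's attitude to risk.
\end{proposition}

\section{Discussion}\label{discus}

\paragraph{Infinitely many posteriors.} WZ reach general targets by applying Choquet's theorem and randomizing over contracts. Our argument applies to such targets directly. Let $F$ have mean $\mu$ and any support contained in the interior of $\Delta$. The messages are now the points $y\in\supp F$, and a contract is a bounded Borel map $y\mapsto t_y\in\R^n$.

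\begin{proposition}\label{general}
If obedience is optimal under $t$, then $t_y=S(y)+\lambda$ for $F$-almost every $y$, for some $\lambda$ satisfying \eqref{IR}. Conversely, obedience is optimal under $t_y=S(y)+\lambda$ whenever $\lambda$ satisfies \eqref{IR}. The principal's problem is therefore again a choice of $\lambda\in\R^n$.
\end{proposition}

\paragraph{The role of the assumptions.} Convexity enters the theorem only through \eqref{above}, which makes \eqref{IC} and \eqref{IR} sufficient. Differentiability enters through \eqref{flat}, which makes them necessary. The agent's attitude to risk affects only the principal's objective.

\appendix

\section{Omitted Proofs}\label{proofs}

\subsection{Theorem \ref{thm} Proof}\label{mainproof}

\begin{proof}
\emph{The identity.} Write $t_i=S_i+\lambda+g_i$, where $\lambda^k$ is the mean of $t_m^k-S_m^k$ in state $k$ under obedience. That is,
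\begin{equation}\label{center}
\sum_ip_i\,x_i^k\,g_i^k=0\quad\text{for every }k .
\end{equation}
Any vector satisfying \eqref{IC} must be this $\lambda$, and by \eqref{center}, \eqref{IC} says exactly that $g_i^k\le0$ for all $i,k$. Put $g_\varnothing=0$ and $D_\varnothing(x)=\kappa c(x)+\lambda\cdot x-v_0$, so that \eqref{IR} says $D_\varnothing\ge0$. For every message $m$ and belief $x$ we have $t_m\cdot x-\kappa c(x)=\lambda\cdot x+g_m\cdot x-D_m(x)$. Hence every strategy yields
\begin{equation}\label{identity}\tag{$\star$}
U=\lambda\cdot\mu+\E\left[g_m^\theta\right]-\E\left[D_m(x)\right].
\end{equation}
Obedience yields $\lambda\cdot\mu$. By \eqref{above}, under \eqref{IC} no strategy without exit yields more, and if \eqref{IR} also holds, no strategy at all does.

\medskip\noindent\emph{The deviation.} Fix a message $a$, a belief $z$, and a small $\varepsilon>0$. Take the target experiment, but in each state $k$ overwrite its realization by $a$ with probability $\varepsilon z^k/\mu^k$. The agent sees only the final realization, and sends it. The joint probability of message $i$ and state $k$ becomes
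\[\left(1-\varepsilon z^k/\mu^k\right)p_i\,x_i^k+\varepsilon z^k\,\mathbf{1}\{i=a\}.\]
By \eqref{center}, $\E[g_m^\theta]=\varepsilon\,g_a\cdot z$. Since $p_i>0$, the posterior after $i$ is $x_i+O(\varepsilon)$, so by \eqref{flat} the messages $1,\dots,s$ contribute $o(\varepsilon)$ to $\E[D_m(x)]$. If $a=\varnothing$, he also exits with probability $\varepsilon$, holding the posterior $z$. By \eqref{identity}, his gain over obedience is
\[\varepsilon\,g_a\cdot z+o(\varepsilon)\quad\text{if }a\ne\varnothing,\qquad\qquad-\varepsilon\,D_\varnothing(z)+o(\varepsilon)\quad\text{if }a=\varnothing .\]
Taking $a=i$ and $z=e_k$ shows that incentive compatibility requires $g_i^k\le0$. Taking $a=\varnothing$ shows that deterring exit requires $D_\varnothing(z)\ge0$. This proves (i) and (ii).

\medskip\noindent\emph{The reduction.} If $t$ implements $F$, replace each $t_i$ by $S_i+\lambda$. By \eqref{IC}, this changes only transfers that are never paid, and it raises those. It thus preserves \eqref{IC}, \eqref{IR}, limited liability, and the principal's cost, which gives \eqref{program}. Finally, choosing $\lambda^k$ is the same as choosing $t_{j(k)}^k=S_{j(k)}^k+\lambda^k$.
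\end{proof}

\subsection{Proposition \ref{first} Proof}

\begin{proof}
Since $S_i\cdot x_i=\kappa c(x_i)$, the contract $t_i=S_i+\lambda$ costs $C(F)+\lambda\cdot\mu$. So it implements $F$ at the first-best cost, ignoring limited liability, if and only if \eqref{IR} holds and $\lambda\cdot\mu=v_0$. These two conditions say that the affine function $v_0-\lambda\cdot x$ lies below $\kappa c$ on $\Delta$ and meets it at $\mu$. As $\mu$ is interior and $c$ is convex and differentiable there, the tangent $S(\mu)\cdot x$ is the one and only such function. Hence they hold if and only if $\lambda^k=v_0-S^k(\mu)$ for all $k$. Both claims follow from Theorem \ref{thm}(iii).
\end{proof}

\subsection{Proposition \ref{ll} Proof}

\begin{proof}
The objective in \eqref{program} is increasing in $\lambda$, and $\lambda^k=-\min_jS_j^k$ is the least value that limited liability allows in each coordinate. This $\lambda$ satisfies \eqref{IR}, because \eqref{above} gives $\lambda\cdot x+\kappa c(x)\ge(\lambda+S_1)\cdot x\ge0=v_0$.
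\end{proof}

\subsection{Proposition \ref{general} Proof}

\begin{proof}
Write $t_y=S(y)+\lambda+g_y$, with $\lambda$ chosen so that $\int y^kg_y^k\,dF(y)=0$ for every $k$, and put $D_y=D(\cdot,y)$. Identity \eqref{identity} holds as before, and gives the converse statement.

Now suppose obedience is optimal. Fix $k$, and suppose that $A=\{y:g_y^k>0\}$ has $F(A)>0$. Use the deviation with $z=e_k$, but overwrite the realization with a fresh draw from $F(\cdot\mid A)$. Message $y$ and state $\ell$ then have joint density, with respect to $F$,
\[\left(1-\varepsilon z^\ell/\mu^\ell\right)y^\ell+\varepsilon z^\ell\,\mathbf{1}\{y\in A\}/F(A).\]
The posterior after $y$ is therefore $y+O(\varepsilon)$, uniformly in $y$. Estimate \eqref{flat} is also uniform over $y\in\supp F$, since $\nabla c$ is uniformly continuous on a compact neighborhood of $\supp F$ in the interior of $\Delta$. The gain is thus
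\[\frac{\varepsilon}{F(A)}\int_Ag_y^k\,dF(y)+o(\varepsilon),\]
which is positive for small $\varepsilon$, a contradiction. Hence $g_y^k\le0$ almost everywhere. As $y^k>0$ on $\supp F$ and $\int y^kg_y^k\,dF(y)=0$, we get $g_y^k=0$ almost everywhere. Overwriting with $\varnothing$ gives \eqref{IR}, by the same uniform estimate.

Replacing $t_y$ by $S(y)+\lambda$ for every $y$ leaves the principal's cost unchanged and obedience optimal. It also preserves limited liability: $S(y)+\lambda$ is continuous in $y$, so if it is nonnegative almost everywhere, it is nonnegative on $\supp F$.
\end{proof}

\end{document}
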